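\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ga}{\mathbf G_a}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[N\'eron blowups of formal subgroups]{N\'eron blowups of formal subgroups in positive residue characteristic}
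\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hai and dos Santos proved that, over a complete discrete valuation ring of residue characteristic zero, every flat affine group scheme with generic fibre of finite type is the N\'eron blowup of a formal subgroup. We determine which group schemes have this form over an arbitrary discrete valuation ring. In mixed characteristic, the condition is that the geometric special fibre have finitely many connected components and a nilpotent nilradical. In particular, a geometrically reduced special fibre has a neutral component of finite type, which is false in equal characteristic $p$. We deduce a structure theorem for full differential Galois groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a discrete valuation ring with quotient field $K$ and residue field $k$. The flat affine group scheme attached to an object of a Tannakian category over $R$ has a generic fibre of finite type, but need not itself be of finite type. Building on \cite{WW}, Duong, Hai and dos Santos \cite{DHdS} introduced a construction which accounts for many such groups: from a flat group scheme $\cg$ of finite type and a flat formal subgroup $\g H$ of its completion, one obtains the \emph{N\'eron blowup} $\cn^\infty_{\g H}(\cg)$, with the generic fibre of $\cg$ and the completion $\g H$. (See \cite[Section 4]{DMdS} for a survey.) Hai and dos Santos \cite{HdS} then asked about the ubiquity of these blowups.

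\vspace{.2cm}
\noindent(\textbf{UB}) If $G$ is affine and flat over $R$ and $G_K$ is of finite type, is $G$ the N\'eron blowup of a formal subgroup?
\vspace{.2cm}

They show that the answer is yes when $R$ is complete and $k$ has characteristic zero \cite[Theorem 3.1, Corollary 3.3]{HdS}. They also give a counterexample in equal characteristic $p$, and leave mixed characteristic aside \cite[Remark 3.4]{HdS}. Our purpose is to settle (\textbf{UB}) over every $R$.

In mixed characteristic, two classical models of $\Ga$ show that some condition is needed. The one defined by integer-valued polynomials has a special fibre with infinitely many components. The one defined by divided powers has a special fibre whose nilradical is not nilpotent. Our main result, Theorem \ref{main}, says that there is no other obstruction:

\vspace{.2cm}
\noindent\emph{If $K$ has characteristic zero, then $G$ is the N\'eron blowup of a formal subgroup if and only if $G_{\bar k}$ has finitely many connected components and the nilradical of $\bar k[G]$ is nilpotent. Under the second condition alone, the group $G^\circ$, obtained from $G$ by deleting the non-neutral components of $G_k$, is such a blowup.}
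\vspace{.2cm}

The difficulty is already present when $G_k$ is connected and reduced. It is then a limit of smooth groups along isogenies, and one has to exclude infinite Artin--Schreier or Frobenius towers. Such towers do occur in equal characteristic $p$, where the theorem identifies them as the only further obstruction. Their reduced structures also occur in mixed characteristic once the condition on the nilradical is dropped (Example \ref{tower}). We do not attempt to classify the groups violating that condition.

The proof in mixed characteristic goes as follows. One more N\'eron blowup makes $G_k$ of finite exponent. The tautological point of $G$ then has a $p$-adic logarithm, which provides enough analytic equations to confine $\wh G$ to a noetherian formal group whose special fibre has the dimension of $G_k$. The length estimate from the Krull--Akizuki theorem finishes the argument. The closest finiteness result besides \cite{HdS} is that of Prasad and Yu \cite[Theorem 1.2]{PY} on quasi-reductive group schemes. There, finite generation of the special fibre is a hypothesis; here it is the conclusion.

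Special fibres of Tannakian origin tend to be geometrically reduced, so that the theorem applies to them. This holds for envelopes of abstract groups \cite[Proposition 4.13]{HdS}, and for the full differential Galois group $\Gal'(\ce)$ of a $\cd$-module on a smooth $R$-scheme $X$. Theorem \ref{galois} shows that $\Gal'(\ce)^\circ$ is the blowup of a smooth formal subgroup whenever $K$ has characteristic zero or $X$ is proper. In the remaining case this fails already on the affine line. We also remove the completeness assumption from the freeness theorem \cite[Theorem 6.20]{HdS}.

Section \ref{prelim} fixes the constructions and collects some facts on groups in characteristic $p$. Section \ref{ubiquity} proves the main theorem and shows that its conditions are all needed. Section \ref{applications} treats differential Galois groups.

\subsection*{Notations, conventions and standard terminology}
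\begin{enumerate}
\item $\pi$ is a uniformizer of $R$, $R_j=R/(\pi^{j+1})$, and $\bar k$ is an algebraic closure of $k$. We do not assume $R$ complete. If $k$ has positive characteristic, this is called $p$.
\item Group schemes are affine. We write $R[G]$, $K[G]$, $k[G]$ for the rings of $G$ and of its fibres, $e$ for the unit, $\ep$ for the counit and $\g a$ for the augmentation ideal. A hat denotes $\pi$-adic completion.
\item A group scheme over $R$ is \emph{generically algebraic} if it is flat and its generic fibre is of finite type.
\item A group scheme has \emph{finite exponent} if, for some $q\ge1$, all its points $g$ with values in all algebras satisfy $g^q=e$.
\item In characteristic $p$, the group $\Hom(H,\Ga)$ is a left module over the twisted polynomial ring $k[F]$, where $Fu=u^p$.
\end{enumerate}

\section{Preliminary material}\label{prelim}

\subsection{The standard sequence}\label{standard}
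Let $G$ be generically algebraic. If $N\subset G_k$ is a closed subgroup with ideal $I\subset R[G]$, the N\'eron blowup of $G$ at $N$ is the flat group scheme with ring $R[G][\pi^{-1}I]\subset K[G]$; see \cite[Section 2.1]{DHdS}.

A finitely generated subcomodule of $R[G]$ containing generators of $K[G]$ gives a morphism $\rho:G\to\mathbf{GL}_\nu$ which is a closed immersion over $K$. Let $G_0$ be its schematic image. Inductively, let $B_n$ be the image of $G_k$ in $G_n\ot k$, and let $G_{n+1}$ be the blowup of $G_n$ at $B_n$. The following facts are in \cite[Theorems 1.4 and 1.5]{WW} and \cite[Sections 2.1 and 3]{HdS}.
\begin{itemize}
\item The $G_n$ are flat and of finite type, $R[G]=\bigcup_nR[G_n]$, and $k[G]=\bigcup_nk[B_n]$.
\item Each $B_{n+1}\to B_n$ is faithfully flat with unipotent kernel.
\item We have $\dim B_n\le\dim G_K$, so $B_{n+1}\to B_n$ is finite for large $n$. We write $\dim G_k$ for the limit of $\dim B_n$.
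\end{itemize}
Thus $G_k$ is of finite type exactly when almost all $B_{n+1}\to B_n$ are isomorphisms. If $k$ has characteristic zero this is always so, by \cite[Theorem 3.1(2)]{HdS} applied over $\wh R$.

\subsection{Blowing up formal subgroups}
Let $\cg$ be flat and of finite type over $R$. A flat formal subgroup $\g H\subset\wh\cg$ is a compatible family of closed subgroups $H_j\subset\cg\ot R_j$ which are flat over $R_j$. If $I_j\subset R[\cg]$ is the ideal of $H_j$, then $\cn^\infty_{\g H}(\cg)$ is the spectrum of $\bigcup_jR[\cg][\pi^{-j-1}I_j]$. For complete $R$, the next lemma is contained in \cite[Theorem 3.1(1)]{HdS} and \cite[Corollary 5.11]{DHdS}.

\begin{lem}\label{criterion}
A generically algebraic $G$ is the N\'eron blowup of a formal subgroup $\g H$ if and only if $G_k$ is of finite type. In that case $\g H\simeq\wh G$.
\end{lem}
\begin{proof}
If $G_k$ is of finite type, there is an $n$ such that $R[G_n]\to R_j[G]$ is onto for $j=0$, hence for all $j$. The kernels $I_j=R[G_n]\cap\pi^{j+1}R[G]$ define a flat formal subgroup, and $R[G]=\bigcup_j\pi^{-j-1}I_j$.

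Conversely, given $\g H$, the ring $E=\varprojlim R[\cg]/I_j$ is flat over $R$ and $E\ot R_j=R[\cg]/I_j$. The ring of $\cn^\infty_{\g H}(\cg)$ is the inverse image of $E$ under $K[\cg]\to E\ot K$. Its reduction modulo $\pi^{j+1}$ is therefore $E\ot R_j$.
\end{proof}

Let $G_k^0=\varprojlim B_n^0$ be the neutral component of $G_k$. We denote by $G^\circ$ the N\'eron blowup of $G$ at $G_k^0$. (For smooth $G$, compare \cite[Lemma 3.5]{PY}.)

\begin{lem}\label{neutral}
The morphism $G^\circ\to G$ identifies $G^\circ\ot k$ with $G_k^0$.
\end{lem}
\begin{proof}
Put $A=R[G]$. The ideal $I\subset A$ of $G_k^0$ is generated by $\pi$ and by elements $a$ such that $a^2-a=\pi b$ with $b\in A$. The element $u=a/\pi$ satisfies $u=\pi u^2-b$, so $A/I\to k[G^\circ]$ is onto. The flat $R$-algebra $D=(1+I)^{-1}A$ satisfies $ID=\pi D$ and $D/\pi D=A/I$. Hence $A\to D$ extends to $R[G^\circ]$, and this provides a left inverse.
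\end{proof}

\subsection{Group schemes in characteristic $p$}

\begin{lem}\label{power}
Let $G$ be a group scheme over a ring, $D$ an algebra over that ring, and $I\subset D$ an ideal containing $p$. If $g\in G(D)$ is congruent to $e$ modulo $I$, then $g^{p^j}\equiv e$ modulo $I^{j+1}$.
\end{lem}
\begin{proof}
In the convolution algebra of linear maps $\co(G)\to D$, suppose that $g=\ep+u$ with $u$ taking values in $I^j$, $j\ge1$. By the binomial formula, $g^p-\ep$ takes values in $pI^j+I^{2j}\subset I^{j+1}$.
\end{proof}

In the rest of this section $k$ is algebraically closed of characteristic $p$. For a group scheme $B$ of finite type over $k$, the structure theorem of Dieudonn\'e and Cartier \cite[III.3.6]{DG} says that the complete local ring at $e$ has the form
\begin{equation}\label{DC}
k[[t_1,\dots,t_{\dim B}]][x_1,\dots,x_m]/(x_1^{q_1},\dots,x_m^{q_m}).
\end{equation}
In particular $B$ is Cohen--Macaulay.

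\begin{lem}\label{growth}
If $\dim B\le d$ and the nilradical $J$ of $k[B]$ satisfies $J^s=0$, then $\dim_kk[B]/\g a^j\le2^s\binom{j-1+d}{d}$ for all $j\ge1$.
\end{lem}
\begin{proof}
As $B_\red$ is smooth, $J$ generates the nilradical of the ring \eqref{DC}. Since $\prod x_i^{q_i-1}\ne0$, we get $\sum(q_i-1)<s$, whence $\prod q_i\le2^s$. The ring \eqref{DC} is free of rank $\prod q_i$ over $k[[t]]$, and the bound follows.
\end{proof}

A \emph{tower} is a sequence of isogenies $\cdots\to P_1\to P_0$ between smooth connected groups over $k$. It is \emph{stationary} if almost all of them are isomorphisms.

\begin{lem}\label{stationary}
A tower is stationary in each of the following cases.
\begin{enumerate}
\item Some dominant morphism $Y\to P_0$, with $Y$ an integral variety, lifts to every $P_n$.
\item The kernels are unipotent and $P_0$ is generated by tori.
\end{enumerate}
\end{lem}
\begin{proof}
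(1) A lift is dominant for reasons of dimension. So $k(P_n)$ embeds over $k(P_0)$ into the algebraic closure of $k(P_0)$ in $k(Y)$, which is a finite extension. The degrees of the $P_n\to P_0$ are thus bounded.

(2) Let $T\subset P_0$ be a torus. The reduced neutral component of its inverse image in $P_n$ is isogenous to $T$, hence a torus. It maps isomorphically to $T$, because the kernel is both unipotent and of multiplicative type. By \cite[Proposition 2.2]{Bo}, there are tori $T_i$ such that the product map $T_1\times\dots\times T_l\to P_0$ is dominant. Now apply (1).
\end{proof}

For reductive groups, (2) also follows from the classification in \cite[Section 2]{PY}.

\section{The ubiquity of blowups of formal subgroups}\label{ubiquity}

Consider the following conditions on a generically algebraic $G$, the second of which refers to $k$ of characteristic $p$.

\vspace{.1cm}
\noindent(\textbf N) The nilradical of $\bar k[G]$ is a nilpotent ideal.

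\noindent(\textbf A) The $\bar k[F]$-module $\Hom((G^0_{\bar k})_\red,\Ga)$ is finitely generated.

\begin{thm}\label{main}
Let $R$ be a discrete valuation ring and $G$ a generically algebraic group scheme over $R$.
\begin{enumerate}
\item If $K$ has characteristic zero, then $G^\circ$ is the N\'eron blowup of a formal subgroup if and only if {\rm(\textbf N)} holds.
\item If $K$ has characteristic $p$, then $G^\circ$ is the N\'eron blowup of a formal subgroup if and only if {\rm(\textbf N)} and {\rm(\textbf A)} hold.
\item $G$ is the N\'eron blowup of a formal subgroup if and only if $G^\circ$ is one and $G_{\bar k}$ has finitely many connected components.
\end{enumerate}
\end{thm}

The heart of the matter is the following special case.

\begin{prp}\label{key}
Let $R$ be complete of mixed characteristic, with $k$ algebraically closed. If $G$ is generically algebraic and satisfies {\rm(\textbf N)}, and if $G_k$ has finite exponent, then $G_k$ is of finite type.
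\end{prp}

\subsection{Special fibres of finite exponent}
In this subsection $R$ and $G$ are as in Proposition \ref{key}. Put $A=R[G]$ and $d=\dim G_k$.

The torsion-free quotient of $\g a/\g a^2$ has finite rank. Since $R$ is complete, it is isomorphic to $R^h\oplus K^c$ for some $h,c$ \cite[Theorem 12]{Ka}. Hence the module $\Lie(G)$ of $\ep$-derivations $A\to R$ has a basis $\delta_1,\dots,\delta_h$, and there are $f_1,\dots,f_h\in\g a$ such that the matrix $(\delta_i(f_l))$ is the identity. As $\wh A$ is torsion-free and separated, we also see that
\begin{equation}\label{span}
\text{every $\ep$-derivation $A\to\wh A$ is an $\wh A$-linear combination of the $\delta_i$.}
\end{equation}

\begin{lem}\label{rank}
We have $h\le d$.
\end{lem}
\begin{proof}
For $\alpha\in\mathbf N^h$, let $\delta^\alpha:A\to R$ be the convolution product $\delta_1^{\alpha_1}\cdots\delta_h^{\alpha_h}$. It kills $\g a^{|\alpha|+1}$. If $|\beta|=|\alpha|$, then $\delta^\alpha(f^\beta)$ equals $\alpha!$ for $\beta=\alpha$ and $0$ otherwise. Since $K$ has characteristic zero, the $\delta^\alpha$ with $|\alpha|<j$ are linearly independent forms on $A/\g a^j$. So $A/\g a^j$ has a free quotient of rank $\binom{j-1+h}{h}$.

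On the other hand, $k[G]/\g a^j$ is the direct limit of the corresponding quotients of the subrings $k[B_n]$. If the $s$th power of the nilradical of $k[G]$ vanishes, Lemma \ref{growth} gives
\[
\binom{j-1+h}{h}\le\dim_kk[G]/\g a^j\le2^s\binom{j-1+d}{d}.
\]
Let $j$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
\emph{Step 1: the logarithm.} Let $g\in G(A)$ be the tautological point, that is, the identity of $A$. By hypothesis and Lemma \ref{power}, there is a $q\ge1$ with $g^q\equiv e$ modulo $p^2A$. We regard the representation $\rho$ of Section \ref{standard} as a matrix with entries in $A$. Then
\[
\rho^q=\rho(g^q)=1+p^2Z,
\]
where the entries of $Z$ lie in $\g a$. Fix $n$ so large that $\dim B_n=d$ and that these entries belong to $R[G_n]$. The matrix $L=\log(1+p^2Z)$ has entries in $R[G_n]^\wedge$.

We claim that the image of $L$ in $M_\nu(\wh A)$ has the form
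\begin{equation}\label{log}
\sum_{i=1}^ha_i\,\delta_i(\rho),\qquad a_i\in\wh A.
\end{equation}
The convolution algebra $\mathcal B=\Hom_R(A,\wh A)$ is torsion-free and $p$-adically complete, and $u=g^q$ lies in $\ep+p^2\mathcal B$. Put $\delta=\log u\in p^2\mathcal B$. Then
\[
u^{p^j}=\exp(p^j\delta)\equiv\ep+p^j\delta\mod p^{2j}\mathcal B.
\]
As $u^{p^j}:A\to\wh A$ is multiplicative, $\delta$ satisfies the Leibniz rule modulo $p^j$. This holds for every $j$, so $\delta$ is an $\ep$-derivation. The map $\varphi\mapsto\varphi(\rho)$ is a continuous homomorphism of algebras $\mathcal B\to M_\nu(\wh A)$. Hence the image of $L$ is $\delta(\rho)$, and \eqref{span} proves the claim.

\emph{Step 2: a noetherian formal group.} Let $C$ be the image of $R[G_n]^\wedge\to\wh A$. It is noetherian, $\pi$-adically complete and flat over $R$.

The map $C\,\wh\ot\,C\to\wh A\,\wh\ot\,\wh A$ is injective. Indeed, a complete torsion-free $R$-module $E$ is the completion of a free module, so for complete $E'$ the module $E\,\wh\ot\,E'$ consists of the families in $E'$ tending to zero. Thus $E\,\wh\ot-$ preserves injections between complete modules, and we apply this twice.

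It follows that the comultiplication of $R[G_n]^\wedge$ descends to $C$, as do the counit and the antipode. So $H=\mathrm{Spec}\,C/\pi C$ is a closed subgroup scheme of $G_n\ot k$. It contains $B_n$.

\emph{Step 3: $\dim H=d$.} Let $\g c=\mathrm{Ker}(\ep:C\to R)$ and $\g n=(\pi,\g c)$. Since $H$ is a group scheme, $C_{\g n}$ is Cohen--Macaulay of dimension $\dim H+1$. As $C/\g c=R$, we obtain
\[
\dim H=\mathrm{ht}\,\g c\le\dim_K(\g c/\g c^2)\ot K.
\]
The last number is the rank of the module of $\ep$-derivations $t:C\to R$.

Such a $t$ is determined by the matrix $t(\rho)$, because $\rho$ is a closed immersion over $K$ and $R[G_n]$ has dense image in $C$. Since $t$ is continuous and kills $\g c^2$, we have
\[
t(L)=t(p^2Z)=t(\rho^q)=q\,t(\rho).
\]
Let $\lambda$ be a linear form on $M_\nu(R)$ which kills all the $\delta_i(\rho)$. By \eqref{log}, $\lambda(L)$ vanishes in $\wh A$, hence in $C$. Therefore $q\,\lambda(t(\rho))=0$. As $q\ne0$ in $K$, the matrix $t(\rho)$ lies in the $K$-span of the $\delta_i(\rho)$. Thus $\dim H\le h$, and Lemma \ref{rank} gives $d\le\dim H\le h\le d$.

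\emph{Step 4: the length estimate.} Let $\xi\subset C$ be the prime ideal of a generic point of $B_n$. By Step 3 it is minimal over $\pi C$, so $C_\xi/\pi C_\xi$ has a finite length $\mu$.

If $E$ is a $C_\xi$-module with $C_\xi\subset E\subset C_\xi[1/\pi]$, then $E/\pi E$ has length at most $\mu$. Indeed, when $E$ is finitely generated, $E/C_\xi$ has finite length and the snake lemma shows that the length is exactly $\mu$. The general case follows by passing to the direct limit.

Let $C'\subset\wh A$ be the ring generated by $C$ and the image of $A$. As $A\subset K[G_n]$, we have $C'\subset C[1/\pi]$. Moreover $C'/\pi C'\to\wh A/\pi\wh A=k[G]$ is onto. Taking $E=C'_\xi$, we find that $k[G]_\xi$ has length at most $\mu$ over $\co_{B_n,\xi}$. For $m\ge n$, it contains $k[B_m]_\xi$, which is free of rank $\deg(B_m\to B_n)$. These degrees are therefore bounded, and $G_k$ is of finite type.
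\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemmas \ref{criterion} and \ref{neutral}, $G^\circ$ is the blowup of a formal subgroup if and only if $G_k^0$ is of finite type. Assertion (3) follows, since the components of $G_{\bar k}$ are translates of $G^0_{\bar k}$.

The ring $\bar k[G]$ is integral over $\bar k[B_n]$ for large $n$, so its maximal ideals are rational points. By translation, its local rings at these points are isomorphic to that of $G^0_{\bar k}$ at $e$. Hence (\textbf N) holds if $G_k^0$ is of finite type. So does (\textbf A) when $k$ has characteristic $p$: the largest commutative $p$-torsion quotient of a smooth connected group over $\bar k$ is a vector group \cite[Corollary B.1.18]{CGP}.

It remains to prove that $G_k^0$ is of finite type under the stated conditions. By Section \ref{standard}, we may suppose that $k$ has characteristic $p$. After a local extension of discrete valuation rings, $R$ is complete and $k$ is algebraically closed. Replacing $G$ by $G^\circ$, we suppose $G_k$ connected; (\textbf N) persists because $k[G_k^0]$ is a localization of $k[G]$.

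Let $J$ be the nilradical of $k[G]$, with $J^s=0$. Discarding initial terms, we assume that $\dim B_n=d$ for all $n$. The groups $P_n=(B_n)_\red$ then form a tower with unipotent kernels, whose limit is $P=(G_k)_\red$.

\begin{proof}[The case of mixed characteristic]
Let $U_n$ be the unipotent radical of $P_n$. The maps $U_{n+1}\to U_n$ are onto \cite[Corollary 14.11]{Bo}. So the reductive groups $P_n/U_n$ form a tower whose kernels are quotients of the previous ones, hence unipotent. Reductive groups being generated by tori, this tower is stationary by Lemma \ref{stationary}. We obtain an exact sequence
\[
1\longrightarrow U\longrightarrow P\longrightarrow M\longrightarrow1,
\]
with $M$ smooth of finite type and $U=\varprojlim U_n$. The group $U$ is reduced. It is killed by $p^d$, because each $U_n$ is a successive extension of at most $d$ copies of $\Ga$.

Choose $r$ with $p^r\ge s$. The $r$th relative Frobenius of $G_k$ factors through a faithfully flat homomorphism $G_k\to P^{(p^r)}$. Let
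\[
\psi:G_k\longrightarrow M'=M^{(p^r)}
\]
be the resulting faithfully flat homomorphism, and $N$ its kernel. Let $b_1,\dots,b_l\in k[G]$ lift generators of the augmentation ideal of $k[M]\subset k[P]$. Then $N$ is cut out by the $b_i^{p^r}$, and $U$ by $J$ and the $b_i$. Thus the ideal of $U$ in $k[N]$ is nilpotent, and it is the nilradical. By Lemma \ref{power}, $N$ is killed by some integer $q$.

Let $G'$ be the N\'eron blowup of $G$ at $N$, and $I\subset R[G]$ the ideal of $N$. We check that Proposition \ref{key} applies to $G'$.

Put $c=\dim M'$. On a principal open neighbourhood of $e$, the ideal of $e\in M'$ is generated by a regular sequence of length $c$. As $\psi$ is flat, on a principal open neighbourhood of $N$ in $G$ the ideal $I$ is generated by a regular sequence $\pi,\phi_1,\dots,\phi_c$. Over this neighbourhood, the ring of $G'$ is obtained by adjoining variables $T_i$ subject to $\pi T_i=\phi_i$ \cite[Tag 0BIQ]{St}. Since $G'_k\to G_k$ factors through $N$, we get
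\begin{equation}\label{poly}
k[G']\simeq k[N][T_1,\dots,T_c].
\end{equation}
In particular $G'$ satisfies (\textbf N).

Next, let $g$ be the tautological point of $G'$, viewed in $G(R[G'])$. Modulo $\pi$ it lies in $N$, so $g^q\equiv e$ modulo $\pi$. By Lemma \ref{power}, $g^{pq}\equiv e$ modulo $\pi^2$. Hence $g^{pq}(\phi/\pi)\equiv\ep(\phi/\pi)$ modulo $\pi$ for all $\phi\in I$. This says that $G'_k$ is killed by $pq$.

By Proposition \ref{key}, $G'_k$ is of finite type. So is $N$, by \eqref{poly}, and so is $G_k$, which is an $N$-torsor over $M'$.
\end{proof}

\begin{proof}[The case of equal characteristic]
Now assume also (\textbf A). We first show that the tower $(P_n)$ is stationary.

The subgroup $P_n^t$ generated by the tori of $P_n$ is normal, and $Q_n=P_n/P_n^t$ is unipotent \cite[Proposition A.2.11]{CGP}. Let $Q_n^1=Q_n$, and let $Q_n^{i+1}$ be generated by $[Q_n,Q_n^i]$ and the $p$th powers of the elements of $Q_n^i$. These subgroups are smooth and connected, and they decrease strictly until they become trivial. So $Q_n^{d+1}=1$. Put $W_n^i=Q_n^i/Q_n^{i+1}$.

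The transition maps are onto on the $P_n^t$ and on the $W_n^i$. As the sum of the dimensions is constant, each of these families is a tower. It suffices to prove that they are all stationary.

For $(P_n^t)$ this is Lemma \ref{stationary}(2). The group $W_n^1$ is a vector group, so its ring is generated by $\Hom(W_n^1,\Ga)=\Hom(P_n,\Ga)$. The increasing union of these modules is $\Hom(P,\Ga)$, so (\textbf A) shows that $(W_n^1)$ is stationary.

Suppose that $(W_n^1)$ and $(W_n^i)$ are constant from $n_1$ on. The commutator and the $p$th power induce morphisms of varieties
\[
W_n^1\times W_n^i\longrightarrow W_n^{i+1},\qquad W_n^i\longrightarrow W_n^{i+1},
\]
which are compatible with $n$ and whose images generate $W_n^{i+1}$. By \cite[Proposition 2.2]{Bo}, a suitable product of these morphisms and their pointwise inverses dominates $W_{n_1}^{i+1}$. It lifts to all $W_n^{i+1}$ with $n\ge n_1$, and Lemma \ref{stationary}(1) completes the induction.

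Choose $n$ such that $P_m\simeq P_n$ for all $m\ge n$. The finite kernel $N_m$ of $B_m\to B_n$ meets $P_m$ trivially, so its augmentation ideal is generated by the nilradical of $k[B_m]$. The $s$th power of this ideal vanishes, and Lemma \ref{growth} bounds the order of $N_m$ by $2^s$. Thus $G_k$ is of finite type.
\end{proof}

\subsection{Reduced special fibres}
In this case the theorem describes all of $G$.

\begin{cor}\label{reduced}
Let $K$ have characteristic zero, and let $G$ be generically algebraic with $G_k$ geometrically reduced. Then $G^\circ$ is the N\'eron blowup of a smooth formal subgroup. If $R$ is complete and $k$ algebraically closed, then $G(R)/G^\circ(R)$ is the profinite group of components of $G_k$, and
\[
R[G]=\bigcap_{\gamma\in G(R)}\gamma\cdot R[G^\circ]\quad\text{inside $K[G]$.}
\]
\end{cor}
\begin{proof}
By Theorem \ref{main}, $G_k^0$ is of finite type, hence smooth. This gives the first claim.

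For the others, let $x\in G(k)$. The $\pi$-adic completion of $\co_{G,x}$ is flat over $R$, and modulo $\pi$ it is a regular local ring with residue field $k$. It is therefore regular, with $\pi$ a member of a regular system of parameters. Its quotient by the other members is $R$. So $G(R)\to G(k)$ is onto, which identifies $G(R)/G^\circ(R)$.

Finally, an element of $R[G]\setminus\pi R[G]$ is non-zero on some component of $G_k$. By Lemma \ref{neutral}, one of its translates by $G(R)$ is then not divisible by $\pi$ in $R[G^\circ]$. The formula follows.
\end{proof}

\subsection{The conditions cannot be relaxed}

\begin{ex}
Let $R$ have mixed characteristic. The ring $\bigoplus_nR\binom xn$ defines a model of $\Ga$ whose special fibre is the profinite group $\ZZ_p$. Here (\textbf N) holds but there are infinitely many components. The ring $\bigoplus_nR\,x^n/n!$ defines a model whose special fibre has the ring $k[x_0,x_1,\dots]/(x_0^p,x_1^p,\dots)$. It is connected and all its nilpotent elements have $p$th power zero, but (\textbf N) fails.
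\end{ex}

\begin{ex}\label{tower}
Let $k$ have characteristic $p$. Modifying \cite[Remark 3.4]{HdS}, we construct a model $G$ of $\Ga^2$ such that $(G_k)_\red$ is the connected group
\[
\Theta=\varprojlim\big(\cdots\xrightarrow{\,F-1\,}\Ga\xrightarrow{\,F-1\,}\Ga\big),
\]
which is not of finite type.

Start from $A_0=R[x_0,x_1]$, with $x_0,x_1$ primitive. Suppose we have a Hopf algebra $A_n=R[x_0,\dots,x_{n+1}]\subset K[x_0,x_1]$ whose generators are primitive up to terms nilpotent modulo $\pi$. Put $w_n=x_{n+1}^p-x_{n+1}-x_n$. Then $\Delta w_n=w_n\ot1+1\ot w_n+c$, with $c$ nilpotent modulo $\pi$. Choose $j=j_n$ such that $\pi^2$ divides $c^{p^j}$. Then $w_n^{p^j}$ is primitive modulo $\pi$. Blowing up its kernel gives $A_{n+1}=A_n[x_{n+2}]$, where $x_{n+2}=w_n^{p^j}/\pi$. We have
\[
\Delta x_{n+2}-x_{n+2}\ot1-1\ot x_{n+2}=\frac{c^{p^j}}\pi+\frac p\pi\,\theta(w_n\ot1,1\ot w_n,c)
\]
for an integral polynomial $\theta$ without constant term. This is nilpotent modulo $\pi$ in $A_{n+1}\ot A_{n+1}$, so the induction continues.

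Inductively, $x_{n+1}$ is a polynomial variable in $A_n/\pi A_n$. As $w_n$ is monic in it, $A_{n+1}=A_n[T]/(\pi T-w_n^{p^j})$. For $G=\mathrm{Spec}\bigcup_nA_n$ we conclude that
\[
k[G]=k[x_0,x_1,\dots]/(w_n^{p^{j_n}}:n\ge0),\qquad(G_k)_\red=\Theta.
\]
In equal characteristic, $c=0$ and we may take all $j_n=0$. Then $G_k=\Theta$, so (\textbf A) does not follow from (\textbf N). In mixed characteristic, we see that without (\textbf N) even $(G_k^0)_\red$ need not be of finite type. Using $w_n=x_{n+1}^p-x_n$ instead gives the perfection of $\Ga$ in place of $\Theta$.
\end{ex}

\section{Applications to the full differential Galois group}\label{applications}

Let $X$ be a smooth $R$-scheme of finite type with geometrically connected fibres, and let $x_0\in X(R)$. Let $\ce$ be a $\cd(X/R)$-module which is a vector bundle, $\cd(X/R)$ being the ring of all differential operators. Write $\langle\ce\rangle_\ot$ for the category of subquotients of finite sums of tensor products of copies of $\ce$ and $\ce^\vee$. The full differential Galois group $G=\Gal'(\ce)$ is the generically algebraic group scheme for which $x_0^*$ gives an equivalence $\langle\ce\rangle_\ot\to\Rep_R(G)$; see \cite[Section 2.3]{HdS}. Let $\Phi$ be an inverse equivalence.

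\begin{thm}\label{galois}
Let $R$ be any discrete valuation ring.
\begin{enumerate}
\item If $K$ has characteristic zero, or if $X$ is proper, then $G_k^0$ is smooth of finite type and $G^\circ$ is the N\'eron blowup of a smooth formal subgroup.
\item If $X$ is proper, then $R[G]$ is a free $R$-module.
\end{enumerate}
\end{thm}

Part (2) will be deduced from the complete case, which is \cite[Theorem 6.20]{HdS}. For part (1) we use two results of dos Santos \cite{dS}. Let $Y$ be a smooth connected variety over an algebraically closed field of characteristic $p$, and $\Pi(Y)$ the Tannakian group of its $\co_Y$-coherent $\cd$-modules. Then $\Pi(Y)$ is perfect, hence reduced. If $Y$ is proper, the largest unipotent quotient of $\Pi(Y)$ is pro-\'etale. In the proper case it follows that
\begin{equation}\label{ext}
\Ext^1_{\cd_Y}(\co_Y,\co_Y)=\Hom(\Pi(Y),\Ga)\quad\text{is finite dimensional,}
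\end{equation}
since it is spanned by the finite group $H^1_{\text{\'et}}(Y,\ZZ/p)$.

\begin{lem}\label{basechange}
For a noetherian $R$-algebra $R'$, the functor $\Phi$ induces an exact and fully faithful tensor functor from $\Rep_{R'}(G_{R'})$ to $\co$-coherent $\cd(X_{R'}/R')$-modules. It is compatible with the fibre at $x_0$, and its image is closed under subobjects.
\end{lem}
\begin{proof}
Every $R[G]$-comodule is the union of its finitely generated subcomodules. As $X$ is noetherian, $\Phi$ extends by direct limits to an exact, fully faithful tensor functor from all comodules to quasi-coherent $\cd(X/R)$-modules. A quasi-coherent $\cd$-submodule of $\bigcup_i\Phi(V_i)$ is the union of its intersections with the $\Phi(V_i)$, so the image is closed under subobjects.

Now $G_{R'}$-modules are $R[G]$-comodules with an action of $R'$. Likewise, quasi-coherent $\cd(X_{R'}/R')$-modules are quasi-coherent $\cd(X/R)$-modules with such an action. This gives the required functor. Its values are coherent, because each object of $\Rep_{R'}(G_{R'})$ is a quotient of $V\ot R'$ for some $V\in\Rep_R(G)$.
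\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
(1) We may assume that $k$ has characteristic $p$. By Lemma \ref{basechange} with $R'=\bar k$ and \cite[Proposition 2.21]{DM}, $G_{\bar k}$ is a faithfully flat quotient of $\Pi(X_{\bar k})$. It is therefore reduced. If $K$ has characteristic zero, Corollary \ref{reduced} applies.

If $X$ is proper, we verify (\textbf A) by showing that $\Hom(B^0,\Ga)=0$ for every quotient $B$ of $G_{\bar k}$ of finite type. The representation $W=\bar k[B/B^0]$ is an \'etale algebra with $W^B=\bar k$. It corresponds to $f_*\co_Y$ for a connected finite \'etale cover $f:Y\to X_{\bar k}$. By Shapiro's lemma, full faithfulness and adjunction,
\[
\Hom(B^0,\Ga)=\Ext^1_B(\bar k,W)\subset\Ext^1_{\cd}(\co,f_*\co_Y)=\Ext^1_{\cd_Y}(\co_Y,\co_Y).
\]
This is finite dimensional by \eqref{ext}. But a non-zero $u\in\Hom(B^0,\Ga)$ is surjective, so $u,u^p,u^{p^2},\dots$ would be linearly independent. Hence $\Hom(B^0,\Ga)=0$, and Theorem \ref{main} concludes.

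(2) For $R'=\wh R$, the image of the functor in Lemma \ref{basechange} is closed under subquotients and contains $\ce\ot\wh R$ and its dual. Each of its objects is a quotient of some $\Phi(V)\ot\wh R$, so the image is $\langle\ce\ot\wh R\rangle_\ot$. Thus $G\ot\wh R=\Gal'(\ce\ot\wh R)$, and $R[G]\ot\wh R$ is free by \cite[Theorem 6.20]{HdS}. Projectivity descends along faithfully flat maps \cite[Tag 05A9]{St}, and projective $R$-modules are free.
\end{proof}

We end by showing that Theorem \ref{galois}(1) cannot be extended.

\begin{ex}[One cannot replace $G^\circ$ by $G$]
Let $R=W(\overline{\mathbf F}_p)$ and let $X$ be an elliptic curve with ordinary reduction, so that $X$ has a connected pro-\'etale $\ZZ_p$-cover. A continuous representation $V$ of $\ZZ_p$ on a finite $R$-module gives compatible $\cd$-modules on the $X\ot R_j$. By \cite[Proposition 5.3]{HdS} they come from a $\cd$-module $\mathcal M(V)$ on $X$.

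Let $V_m=\bigoplus_{i\le m}R\binom xi$, with $\ZZ_p$ acting by translations, and put $\ce=\mathcal M(V_1)$. Multiplication by $m!$ embeds $V_m$ in $\mathrm{Sym}^mV_1$, so $\mathcal M(V_m)\in\langle\ce\rangle_\ot$. The reduction of $V_m$ is a space of functions on $\ZZ_p$ of dimension $m+1$, so the monodromy group of $\mathcal M(V_m)\ot k$ is finite \'etale of order greater than $m$. Hence $G_k$ has infinitely many components.
\end{ex}

\begin{ex}[Properness is needed in equal characteristic]
Let $R=k[[\pi]]$, with $k$ algebraically closed of characteristic $p$, and $X=\mathrm{Spec}\,R[z]$. Let $\mathcal A$ be the module of series $y=\sum_{i\ge0}c_iz^{p^i}$ with $c_i\in R$. For $y\in\mathcal A$, the Taylor isomorphism $e_1\mapsto e_1$, $e_2\mapsto e_2+y(\zeta)e_1$, where $\zeta$ is the increment of $z$, defines a $\cd$-module $\ce_y$. It is an extension of $\co_X$ by itself, and so gives a homomorphism $u(y):\Pi\to\Ga$, where $\Pi$ is the relative fundamental group scheme \cite[Section 5.1]{DH}. The map $u$ is $R$-linear and commutes with $p$th powers.

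Put $y_0=\sum_{i\ge0}z^{p^{i^2}}$. As $F-1$ is bijective on $\mathcal A$, with inverse $-\sum_{i\ge0}F^i$, successive $\pi$-adic approximation gives $y_1,y_2,\ldots\in\mathcal A$ such that
\[
y_{n+1}^p-y_{n+1}-y_n=\pi y_{n+2}\qquad(n\ge0).
\]
Let $G=\Gal'(\ce_{y_0}\oplus\ce_{y_1})$. Since $\Pi\to G$ is faithfully flat, $R[\Pi]/R[G]$ is torsion-free. The relations above then show that all the $u(y_n)$ lie in $R[G]$, and that they define a homomorphism from $G_k$ to the group $\Theta$ of Example \ref{tower}.

If a non-zero $\varphi\in k[F]$ killed $u(y_0)$ on $G_k$, then $\ce_{\varphi(y_0)}\ot k$ would split and $\varphi(y_0)$ would be a polynomial. The gaps in $y_0$ forbid this. So $u(y_0)$, and with it every $u(y_n)$, maps $G_k^0$ onto $\Ga$. Hence $G_k^0\to\Theta$ is faithfully flat, and $G_k^0$ is not of finite type.
\end{ex}

\begin{thebibliography}{DMdS}

\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

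\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[dS]{dS} J. P. dos Santos, \emph{Fundamental group schemes for stratified sheaves}, J. Algebra 317 (2007), 691--713.

\bibitem[DMdS]{DMdS} A. Dubouloz, A. Mayeux and J. P. dos Santos, \emph{A survey on algebraic dilatations}, arXiv:2306.17003.

\bibitem[DH]{DH} N. D. Duong and P. H. Hai, \emph{Tannakian duality over Dedekind rings and applications}, Math. Z. 288 (2018), 1103--1142.

\bibitem[DHdS]{DHdS} N. D. Duong, P. H. Hai and J. P. dos Santos, \emph{On the structure of affine flat group schemes over discrete valuation rings, I}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 977--1032.

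\bibitem[HdS]{HdS} P. H. Hai and J. P. dos Santos, \emph{On the structure of affine flat group schemes over discrete valuation rings, II}, arXiv:1802.06377. Numbering refers to the version of 27 August 2020.

\bibitem[Ka]{Ka} I. Kaplansky, \emph{Modules over Dedekind rings and valuation rings}, Trans. Amer. Math. Soc. 72 (1952), 327--340.

\bibitem[PY]{PY} G. Prasad and J.-K. Yu, \emph{On quasi-reductive group schemes}, J. Algebraic Geom. 15 (2006), 507--549.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[WW]{WW} W. C. Waterhouse and B. Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra 66 (1980), 550--568.

\end{thebibliography}

\end{document}
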